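\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{comm}{Comment}[section]

\title{\textbf{A short proof of the exact packing measure theorem\\ for the range of $\psi$-super Brownian motions.}}
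\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duhalde and Duquesne proved that, in supercritical dimensions, the occupation measure of a super Brownian motion with critical or subcritical branching mechanism $\psi$ is a constant multiple of a packing measure restricted to its range. We give a short proof of this theorem under the same assumptions. It starts from the log-Laplace equation and uses no L\'evy tree, no snake and no hitting probability of the super process. The main new step is deterministic: an iteration of De Giorgi type shows that the exceptional points of the range carry no packing measure as soon as a maximal function is square integrable. The whole proof is thereby reduced to estimates around a typical point.
\end{abstract}

\section{Introduction.}

This paper gives a new proof of the theorem of Duhalde and Duquesne \cite{DD} that identifies the occupation measure of a $\psi$-super Brownian motion ($\psi$-SBM) with a packing measure on its total range.

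For quadratic branching, the exact Hausdorff gauge of the range was found by Dawson, Iscoe and Perkins \cite{DIP} when $d\ge5$, and by Le Gall \cite{LG99} when $d=4$. Duquesne \cite{Duq09} then showed that $r^4(\log\log 1/r)^{-3}$ is an exact packing gauge when $d\geq 5$. For general mechanisms, Duquesne and Le Gall \cite{DuLG05} computed the Hausdorff dimension of the range, and Duquesne \cite{Duq12} obtained the exact packing measure of the genealogical L\'evy tree. The proof in \cite{DD} builds on this last result and on the L\'evy snake of \cite{DuLG}. We know of no other proof in this generality.

\medskip

We now state the theorem. The branching mechanism is
\begin{equation}\label{LK}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda z}-1+\lambda z)\,\pi(\dd z),\qquad \lambda\ge0,
\end{equation}
with $\alpha,\beta\ge0$ and $\int (z\wedge z^2)\,\pi(\dd z)<\infty$. Its growth is measured by two exponents $\bdelta\le\bgamma\le2$:
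\begin{align*}
\bgamma&=\sup\{a\ge0:\ \psi(\lambda)\lambda^{-a}\to\infty\text{ as }\lambda\to\infty\},\\
\bdelta&=\sup\Big\{a\ge0:\ \inf_{1\le v\le\lambda}\frac{\psi(\lambda)\lambda^{-a}}{\psi(v)v^{-a}}>0\Big\}.
\end{align*}
Let $M_f(\R^d)$ be the space of finite measures on $\R^d$, with the weak topology. We write $\langle\mu,f\rangle=\int f\,\dd\mu$ and $\langle\mu\rangle=\mu(\R^d)$. Under $\bbP_\mu$, let $Z=(Z_t)_{t\ge0}$ be a c\`adl\`ag $\psi$-SBM started from $\mu\in M_f(\R^d)$; its law is recalled in Section~\ref{secPalm}. Its \emph{occupation measure} and its \emph{total range} are
\[
\bM=\int_0^\infty Z_t\,\dd t,\qquad \bR=\bigcup_{\eps>0}\overline{\bigcup_{t\ge\eps}\supp Z_t}.
\]
Put $\varphi=\psi'\circ\psi^{-1}$ and, for small $r>0$,
\begin{equation}\label{gauge}
L(r)=\log\log\frac1r,\qquad g(r)=\frac{L(r)}{\varphi^{-1}\big((L(r)/r)^2\big)}.
\end{equation}
The $g$-packing measure is denoted by $\cP_g$.

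\begin{thm}[{\cite[Theorem 1.2]{DD}}]\label{main}
Let $\psi$ be as in \eqref{LK}, and suppose that
\[
\bdelta>1\qquad\text{and}\qquad d>\frac{2\bgamma}{\bgamma-1}.
\]
There is a constant $\kappa_{d,\psi}\in(0,\infty)$, depending only on $d$ and $\psi$, such that for every non-zero $\mu\in M_f(\R^d)$,
\[
\bbP_\mu\text{-a.s.}\qquad \bM=\kappa_{d,\psi}\,\cP_g(\,\cdot\cap\bR).
\]
\end{thm}

As in \cite{Duq09,DD}, two things have to be shown. First, the lower $g$-density of $\bM$ is $\bM$-almost everywhere equal to a positive finite constant. Second, the remaining \emph{bad} points of $\bR$ form a $\cP_g$-null set.

\begin{comm}
In \cite{DD}, bad points are counted with dyadic cubes. This needs Keller's bounds for hitting probabilities and the law of the snake when it first hits a ball. A separate argument lifts the positivity of the density from the L\'evy tree, using \cite{Duq12}, and a further one controls the intersections of distinct excursions. Here all of this is replaced by one lower tail bound at a typical point (Lemma~\ref{moment}) and one deterministic inequality (Lemma~\ref{DG}). The latter says, up to a truncation in time, that for \emph{every} point $x$ of the range
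\[
g(r)^2\le C\,\bM(B(x,r))\int_{B(x,r)}F^2\,\dd\bM,\qquad\text{where }\ F(y)=\sup_{s\text{ small}}\frac{g(s)}{\bM(B(y,s))}.
\]
So if $F\in L^2(\bM)$, packing measure on the range is absolutely continuous with respect to $\bM$.
\end{comm}

\begin{comm}
The finiteness of the density is proved in \cite{DD} with hitting estimates, the theorems of Getoor and Pitman on last exit times, and the Kochen--Stone lemma. We use deterministic time windows and one explicit submartingale (Lemma~\ref{sub}). The resulting bound is uniform in the starting point, so successive conditioning is enough.
\end{comm}

\begin{comm}
Several ideas below are borrowed. The use of the Palm formula and of a zero-one law follows \cite{Duq09,DD}. The record levels of Lemma~\ref{records} come from Lemmas 3.6 and 3.7 of \cite{DD}. Lemma~\ref{ubounds}(ii) is a variant of their Lemma 3.14, and they also combine it with an exit time estimate, in their Lemma 3.15. The Palm formula is classical \cite{DP,DuLG,RSS}. We reprove all of these in the form that we need. The iteration in Lemma~\ref{DG} is that of De Giorgi \cite{DeG}, arranged as in the proofs that a Sobolev inequality bounds the volume of balls from below \cite{Car,Kar,AGH}. We have not seen it applied to packing measures before. The separate theorem of \cite{DD} on the dimension of $\bR$ is not considered here.
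\end{comm}

Section~\ref{secprel} collects what we need on packing measures, on the function $g$ and on the Palm formula. Section~\ref{secest} contains the estimates, and Section~\ref{secproof} deduces Theorem~\ref{main} from them.

\section{Notation and preliminary results.}\label{secprel}

The assumptions of Theorem~\ref{main} are in force throughout; they imply $d\ge5$. The letter $C$ denotes positive finite constants that depend only on $d$ and $\psi$ and may change from line to line. The ball $B(x,r)$ is open, and $B_r=B(0,r)$.

\subsection{Packing measures.}

For $A\subset\R^d$, let $\cP_g^{(\eps)}(A)$ be the supremum of $\sum_i g(r_i)$ over finite families of disjoint closed balls with centres in $A$ and radii $r_i\le\eps$. Then
\[
\cP_g^*(A)=\lim_{\eps\to0}\cP_g^{(\eps)}(A),\qquad
\cP_g(A)=\inf\Big\{\sum_n\cP_g^*(A_n):A\subset\bigcup_nA_n\Big\}.
\]
This defines a measure on Borel sets \cite{TT}. The \emph{lower density} of $m\in M_f(\R^d)$ at $x$ is
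\[
\Theta(m,x)=\liminf_{r\to0}\frac{m(B(x,r))}{g(r)}.
\]
The following density theorem is standard (see \cite[Theorem 5.4]{TT} and \cite[Corollary 5.10]{Edg}). We recall its proof because normalisations vary.

\begin{lem}\label{density}
Let $m\in M_f(\R^d)$, let $A$ be a Borel set and let $0<\kappa<\infty$.

\emph{(i)} If $\Theta(m,\cdot)\ge\kappa$ on $A$, then $\kappa\cP_g(A)\le m(A)$.

\emph{(ii)} If $\Theta(m,\cdot)\le\kappa$ on $A$, then $m(A)\le\kappa\cP_g(A)$.
\end{lem}

\begin{proof}
(i) Take $\kappa'<\kappa$ and an open set $O\supset A$. Let $A_j$ be the set of $x\in A$ such that $B(x,r)\subset O$ and $m(B(x,r))\ge\kappa'g(r)$ for all $r\le1/j$. Then $\kappa'\cP_g^*(A_j)\le m(O)$ and $A_j\uparrow A$, so $\kappa'\cP_g(A)\le m(O)$. Conclude by outer regularity.

(ii) Take $\kappa'>\kappa$ and $A'\subset A$. As $g$ is continuous, each $x\in A'$ is the centre of arbitrarily small closed balls with $m(\overline B(x,r))\le\kappa'g(r)$. By the Vitali--Besicovitch theorem \cite[Theorem 2.8]{Mat}, countably many disjoint such balls, of radii at most $\eps$, cover $m$-almost all of $A'$. So the outer $m$-measure of $A'$ is at most $\kappa'\cP_g^*(A')$. Sum over a countable cover of $A$.
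\end{proof}

\subsection{Exponents.}

The functions $\psi'$ and $\psi^{-1}$ are non-negative, increasing and concave, hence so is $\varphi$. In particular
\begin{equation}\label{convex}
\psi(v)/v\le\psi'(v)\le2\psi(v)/v,\qquad v>0.
\end{equation}
The assumption on $d$ reads $\frac2{d-2}<\bgamma-1$. We fix once and for all $c$ and $b$ with
\begin{equation}\label{cb}
\frac2{d-2}<c<\bgamma-1,\qquad c(d-2)=2+2b .
\end{equation}
Then $c<1$, $b>0$ and $2+2b<d-2$. Moreover $\psi'(v)v^{-c}\to\infty$ as $v\to\infty$, by \eqref{convex}.

\begin{lem}\label{gaugelem}
\emph{(i)} There are $c_1,\tau>0$ such that $\varphi(K\lambda)\ge c_1K^\tau\varphi(\lambda)$ for all $K\ge1$ and $\lambda\ge\psi(1)$. Consequently, for each fixed $A\ge1$, the ratio $\varphi^{-1}(Ap)/\varphi^{-1}(p)$ is bounded on $p\ge\psi'(1)$.

\emph{(ii)} There are $r_*\in(0,e^{-e})$ and $D>1$ such that, on $(0,r_*]$, the function $g$ is continuous and increasing, $(L(r)/r)^2\ge\psi'(1)$, and $g(r)\le Dg(r/2)$. Also $g(0+)=0$.

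\emph{(iii)} The sum of $r^d/g(r)$ over the radii $r=2^{-k}\le r_*$ is finite.
\end{lem}

\begin{proof}
(i) Fix $a\in(1,\bdelta)$. Write $\lambda=\psi(q)$ and $K\lambda=\psi(yq)$, with $q,y\ge1$. The definition of $\bdelta$ gives $y\le CK^{1/a}$. By \eqref{convex}, $\varphi(K\lambda)\ge K\lambda/(yq)\ge K\varphi(\lambda)/(2y)$. So we can take $\tau=1-1/a$.

(ii) Put $p(r)=(L(r)/r)^2$. We have $g(r)=\frac{r^2}{L(r)}\cdot\frac{\varphi(\lambda)}\lambda$ with $\lambda=\varphi^{-1}(p(r))$. Since $\varphi(\lambda)/\lambda$ is non-increasing in $\lambda$, the function $g$ is increasing and $g(0+)=0$. The doubling bound follows from (i), because $p(r/2)\le5p(r)$ for small $r$.

(iii) If $p=\psi'(q)$ is large, then $q\le p^{1/c}$, so $\varphi^{-1}(p)=\psi(q)\le qp\le p^{1+1/c}$. Hence $g(r)\ge(r/L(r))^{2+2/c}$ for small $r$, and $2+2/c<d$ by \eqref{cb}.
\end{proof}

The function $\psi'(v)v^{-c}$ need not be monotone, so we shall work at levels where it sets a record. Fix $n_0\geq 2$ with $e^{n_0^2}>\psi'(1)$. For $n\ge n_0$, set
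\[
q_n=\inf\{v\ge1:\psi'(v)=e^{n^2}v^c\},\qquad p_n=\psi'(q_n)=e^{n^2}q_n^c,
\]
and for $n>n_0$ set $t_n=(p_{n-1}p_n)^{-1/2}$. The times $t_n$ decrease to $0$.

\begin{lem}\label{records}
For $n>n_0$, we have $\psi'(v)\le e^{n^2}v^c$ on $[1,q_n]$, and
\[
n^2\le\log p_n\le Cn^2,\qquad p_nt_{n+1}\le e^{-n},\qquad p_nt_n\ge e^{n-1}.
\]
\end{lem}

\begin{proof}
The first claim holds by the definition of $q_n$. Fix $c'\in(c,\bgamma-1)$. Then $v^{c'}\le C\psi'(v)$ for $v\ge1$, so $1\le q_n^{c'-c}\le Ce^{n^2}$, which gives the bounds on $\log p_n$. Since $q_n$ increases, $p_{n+1}/p_n\ge e^{2n}$ for $n\ge n_0$. This gives the last two inequalities.
\end{proof}

\subsection{The log-Laplace equation and the Palm formula.}\label{secPalm}

Under $\P_x$, let $\xi$ be a standard Brownian motion in $\R^d$ started from $x$. Let $(P_t)$ be its semigroup and $G=\int_0^\infty P_t\,\dd t$ its Green operator. Besides the Markov property of $Z$, we use two classical facts.

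\begin{itemize}
\item For bounded Borel functions $f,h\ge0$ (see \cite{Dyn} or \cite[Chapter 5]{Li}),
\begin{equation}\label{loglap}
\bbE_\mu\Big[\exp\Big(-\langle Z_t,h\rangle-\int_0^t\langle Z_s,f\rangle\,\dd s\Big)\Big]=e^{-\langle\mu,v_t\rangle},
\end{equation}
where $v$ is the unique non-negative solution, bounded on finite time intervals, of
\begin{equation}\label{veq}
v_t=P_th+\int_0^tP_s\big(f-\psi(v_{t-s})\big)\,\dd s .
\end{equation}
\item Since $\int^\infty\dd\lambda/\psi(\lambda)<\infty$, almost surely $Z_t=0$ for all large $t$ \cite{Grey}. In particular $\bM$ is finite.
\end{itemize}

Take $h=0$. By \eqref{loglap} with $\mu=\delta_x$, the function $v_t$ is non-decreasing in $t$ and in $f$. Its limit $u_f$ as $t\to\infty$ satisfies, by monotone convergence,
\begin{equation}\label{ueq}
\bbE_\mu\big[e^{-\langle\bM,f\rangle}\big]=e^{-\langle\mu,u_f\rangle},\qquad u_f+G\psi(u_f)=Gf .
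\end{equation}
If $f$ has bounded support, then $Gf$ is bounded, and so $u_f=G(f-\psi(u_f))$. For a constant function $f=\lambda$, equation \eqref{veq} becomes $v'=\lambda-\psi(v)$, $v_0=0$. Hence
\begin{equation}\label{umax}
f\le\lambda\quad\Longrightarrow\quad u_f\le\psi^{-1}(\lambda).
\end{equation}

Let $Q_\mu$ be the law of $\bM$ under $\bbP_\mu$. By \eqref{ueq}, a sum of independent measures with laws $Q_{\mu_n}$ has law $Q_{\sum\mu_n}$, provided that $\sum\mu_n$ is finite. This is the \emph{branching property}.

Under $\P_x$, let $V$ be a subordinator independent of $\xi$, with Laplace exponent $\psi'-\alpha$. It has drift $2\beta$ and L\'evy measure $z\pi(\dd z)$. For a bounded Borel set $I\subset(0,\infty)$, we place mass along the \emph{spine} $\xi$ by setting $\nu_I=\int_I\delta_{\xi_s}\,\dd V_s$. If a random measure $\Lambda$ has conditional law $Q_{\nu_I}$ given $(\xi,V)$, then
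\begin{equation}\label{spine}
\E_x\big[e^{-\langle\Lambda,f\rangle}\,\big|\,\xi\big]=\E_x\big[e^{-\int_Iu_f(\xi_s)\dd V_s}\,\big|\,\xi\big]=\exp\Big(-\int_I(\psi'-\alpha)(u_f(\xi_s))\,\dd s\Big).
\end{equation}

\begin{prop}[Palm formula]\label{Palm}
For $a>0$ and every measurable $H:M_f(\R^d)\to[0,\infty]$,
\[
\bbE_\mu\Big[\int Z_a(\dd y)\,H\big(\bM(y+\cdot)\big)\Big]
=e^{-\alpha a}\int\mu(\dd x)\,\E_0\Big[\int H\,\dd Q_{\nu_{(0,a]}+\mu(x-\xi_a+\cdot)}\Big].
\]
Moreover $\bbE_\mu\langle Z_a,h\rangle=e^{-\alpha a}\langle\mu,P_ah\rangle$ for Borel $h\ge0$.
\end{prop}

\begin{proof}
Let $f,h\ge0$ be bounded, $f$ with bounded support. Write $u=u_f$ and let $\theta>0$. By the Markov property at time $a$,
\[
\bbE_\mu\big[e^{-\theta\langle Z_a,h\rangle-\langle\bM,f\rangle}\big]=e^{-\langle\mu,v_a\rangle},
\]
where $v$ solves \eqref{veq} with $u+\theta h$ in place of $h$. Since $u=P_tu+\int_0^tP_s(f-\psi(u))\,\dd s$, the difference $w_t=v_t-u$ solves the linear equation
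\[
w_t=\theta P_th-\int_0^tP_s(k_{t-s}w_{t-s})\,\dd s,\qquad k_t=\int_0^1\psi'(u+zw_t)\,\dd z\ge0 .
\]
The Feynman--Kac formula gives $w_t(x)=\theta\,\E_x[h(\xi_t)\exp(-\int_0^tk_{t-s}(\xi_s)\dd s)]$. Thus $0\le w_t\le\theta\sup h$, and $k_t\to\psi'(u)$ uniformly as $\theta\to0$. Differentiating at $\theta=0$, we obtain
\[
\bbE_\mu\big[\langle Z_a,h\rangle e^{-\langle\bM,f\rangle}\big]=e^{-\langle\mu,u\rangle}\int\mu(\dd x)\,\E_x\Big[h(\xi_a)\,e^{-\int_0^a\psi'(u(\xi_s))\dd s}\Big].
\]
The case $f=0$ is the formula for the mean. By \eqref{ueq} and \eqref{spine}, the identity
\[
\bbE_\mu\Big[\int Z_a(\dd y)\,J(y,\bM)\Big]=e^{-\alpha a}\int\mu(\dd x)\,\E_x\Big[\int J(\xi_a,m)\,Q_{\nu_{(0,a]}+\mu}(\dd m)\Big]
\]
holds for $J(y,m)=h(y)e^{-\langle m,f\rangle}$. By a monotone class argument it holds for all measurable $J\ge0$. Take $J(y,m)=H(m(y+\cdot))$, translate by $-\xi_a$, and reverse time on $[0,a]$. The path $\xi'_s=\xi_{a-s}-\xi_a$ is a Brownian motion from $0$, we have $\xi_a=x-\xi'_a$, and the law of $\dd V$ is invariant under the reversal. The result follows.
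\end{proof}

\section{Estimates.}\label{secest}

\subsection{Estimates on the log-Laplace functional.}

We write $u_{\lambda,r}$ for $u_f$ when $f=\lambda\un_{B_r}$.

\begin{lem}\label{ubounds}
Let $\lambda,r>0$ and $q=\psi^{-1}(\lambda)$.

\emph{(i)} For all $x$, we have $u_{\lambda,r}(x)\le q\,(1\wedge r/|x|)^{d-2}$.

\emph{(ii)} There is $c_2>0$, depending only on $d$, such that if $r^2\varphi(\lambda)\ge1$ and $|x|\le r/2$, then $\psi'(u_{\lambda,r}(x))\ge c_2\varphi(\lambda)$.
\end{lem}

\begin{proof}
Write $u=u_{\lambda,r}$ and $f=\lambda\un_{B_r}$. Recall that $u=G(f-\psi(u))$ and that $u\le q$ by \eqref{umax}.

(i) Let $|x|>r$, and let $T$ be the hitting time of $\overline B_r$ by $\xi$. Since $f-\psi(u)\le0$ outside the ball, the strong Markov property gives
\[
u(x)\le\E_x[u(\xi_T)\un_{\{T<\infty\}}]\le q\,(r/|x|)^{d-2}.
\]

(ii) Put $k=\lambda/q$. Then $\psi(u)\le ku$ by convexity, and $r^2k\ge1/2$ by \eqref{convex}. With $G_k=\int_0^\infty e^{-ks}P_s\,\dd s$, the resolvent identity gives $u=G_k(f-\psi(u)+ku)\ge G_kf$. So for $|x|\le r/2$,
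\[
u(x)\ge\lambda\int_0^\infty e^{-ks}\,\P_0(|\xi_s|<r/2)\,\dd s\ \ge\ q\int_0^\infty e^{-s}\,\P_0(|\xi_s|<1/3)\,\dd s=:c_2q .
\]
As $c_2<1$ and $\psi'$ is concave, $\psi'(c_2q)\ge c_2\psi'(q)=c_2\varphi(\lambda)$.
\end{proof}

\subsection{Two estimates along the spine.}

The first lemma shows that only the beginning of the spine matters for the density at $0$.

\begin{lem}\label{far}
Work under $\P_0$ and fix $0<s<t$. Let $\eta$ be either $\nu_{(s,t]}$ or $\mu(x-\xi_s+\cdot)$, where $x\in\R^d$ and $\mu\in M_f(\R^d)$. If $\Lambda$ has conditional law $Q_\eta$ given $(\xi,V)$, then a.s.\ $\Lambda(B_r)/g(r)\to0$ as $r\to0$.
\end{lem}

\begin{proof}
For $w\ge s$ and $z\in\R^d$,
\[
\E_0\big[G\un_{B_r}(z+\xi_w)\big]=\int_w^\infty\P_0(z+\xi_v\in B_r)\,\dd v\le Cs^{1-d/2}r^d .
\]
In both cases $\eta$ is a mixture of Dirac masses at points $z+\xi_w$ with $w\ge s$, and the finite mixing measure on the pairs $(z,w)$ depends only on $V$. The formula for the mean in Proposition~\ref{Palm} therefore yields
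\[
\E_0[\Lambda(B_r)\,|\,V]\le\E_0[\langle\eta,G\un_{B_r}\rangle\,|\,V]\le C\langle\eta\rangle s^{1-d/2}r^d .
\]
By Lemma~\ref{gaugelem}(iii), the sum of $\Lambda(B_r)/g(r)$ over the radii $r=2^{-k}\le r_*$ is a.s.\ finite. The doubling bound for $g$ handles the other radii.
\end{proof}

The second lemma concerns Brownian motion alone. Recall $b$ from \eqref{cb}.

\begin{lem}\label{sub}
For all $A,r>0$ and $x\ne0$,
\[
\E_x\Big[\exp\Big(-\frac{A^2b^2}{2r^2}\int_0^\infty\big(1+|\xi_s|/r\big)^{-2-2b}\,\dd s\Big)\Big]\ge e^{-A}.
\]
\end{lem}

\begin{proof}
By scaling we may take $r=1$. Let $\phi(x)=(1+|x|)^{-b}$ and $h=e^{-A\phi}$, so that $e^{-A}\le h\le1$. Since $b\le d-2$, we have $\Delta\phi\le0$ on $\R^d\setminus\{0\}$. On this set, therefore,
\[
\tfrac12\Delta h\ge\tfrac12A^2|\nabla\phi|^2h=Wh,\qquad\text{where }W(x)=\tfrac12A^2b^2(1+|x|)^{-2-2b}.
\]
As $\xi$ does not hit $0$, It\^o's formula shows that $h(\xi_t)\exp(-\int_0^tW(\xi_s)\dd s)$ is a bounded submartingale. Thus $e^{-A}\le h(x)\le\E_x[\exp(-\int_0^tW(\xi_s)\dd s)]$. Let $t\to\infty$.
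\end{proof}

\subsection{Estimates for bad points.}

Let $\eps\le r_*$ be a negative power of $2$, and let $\cD_\eps=\{\eps2^{-k}:k\ge0\}$. Put $\bM_t=\int_t^\infty Z_s\,\dd s$. For $t\ge\eps$ and $y\in\R^d$, define a maximal function and an associated measure by
\[
F_\eps(t,y)=\sup_{r\in\cD_\eps}\frac{g(r)}{\bM_{t-r}(B(y,r))},\qquad
\bN_\eps(A)=\int_\eps^\infty\dd t\int_AZ_t(\dd y)\,F_\eps(t,y)^2 .
\]
Clearly $\bN_\eps$ is absolutely continuous with respect to $\bM$. The truncation in time keeps us away from the initial measure, whose support is arbitrary.

\begin{lem}\label{moment}
The measure $\bN_\eps$ is $\bbP_\mu$-a.s.\ finite.
\end{lem}

\begin{proof}
Fix $t\ge\eps$, $r\in\cD_\eps$ and $K\ge1$. Write $L=L(r)\ge1$, $\lambda=KL/g(r)$ and $p=\varphi(\lambda)$. By \eqref{gauge} and Lemma~\ref{gaugelem},
\begin{equation}\label{rp}
r\sqrt p\ge1\qquad\text{and}\qquad r\sqrt p\ge\sqrt{c_1}\,K^{\tau/2}L .
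\end{equation}
Apply the Markov property at time $t-r$, then Proposition~\ref{Palm} with $a=r$ and $H(m)=e^{-\lambda m(B_r)}$. We discard the translated initial measure, which can only decrease the expectation of $H$. Using \eqref{spine} and $\bbE_\mu\langle Z_{t-r}\rangle\le\langle\mu\rangle$, we get
\begin{equation}\label{lap}
\bbE_\mu\Big[\int Z_t(\dd y)\,e^{-\lambda\bM_{t-r}(B(y,r))}\Big]\le\langle\mu\rangle\,\E_0\Big[e^{-\int_0^r\psi'(u_{\lambda,r}(\xi_s))\dd s}\Big].
\end{equation}
Let $s_0=r/\sqrt p\le r$. By the Gaussian maximal inequality applied to each coordinate, $\xi$ leaves $B_{r/2}$ before time $s_0$ with probability at most $2d\,e^{-r\sqrt p/(8d)}$. If it does not, the integral on the right of \eqref{lap} is at least $c_2ps_0=c_2r\sqrt p$, by Lemma~\ref{ubounds}(ii). Markov's inequality and \eqref{rp} now give, for some $c_3>0$ depending only on $d$ and $\psi$,
\[
\bbE_\mu\Big[Z_t\big(\{y:\bM_{t-r}(B(y,r))\le g(r)/K\}\big)\Big]\le(2d+1)\langle\mu\rangle\,e^{L-c_3K^{\tau/2}L}.
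\]
Choose $K_0$ such that $c_3K^{\tau/2}-1\ge2+3\log K$ for $K\ge K_0$. For such $K$, the last exponential is at most $(\log1/r)^{-2}K^{-3}$. Summing over $r\in\cD_\eps$,
\[
\bbE_\mu\big[Z_t(\{y:F_\eps(t,y)>K\})\big]\le C\langle\mu\rangle K^{-3},\qquad K\ge K_0 .
\]
Hence $\bbE_\mu\langle Z_t,F_\eps(t,\cdot)^2\rangle\le C\langle\mu\rangle$ for all $t\ge\eps$. The lemma follows, since $Z$ dies out in finite time.
\end{proof}

The next lemma is deterministic. It passes from typical points to all points.

\begin{lem}\label{DG}
Suppose that $\bM$ and $\bN_\eps$ are finite. Then for every $x\in\supp\bM_{2\eps}$ and every $r\in\cD_\eps$,
\[
g(r)^2\le D^6\,\bM(B(x,r))\,\bN_\eps(B(x,r)).
\]
\end{lem}

\begin{proof}
For $k\ge0$, put
\[
\rho_k=(1+2^{-k})\frac r2,\qquad s_k=\rho_k-\rho_{k+1}=2^{-k-2}r\in\cD_\eps,\qquad m_k=\bM_{2\eps-\rho_k}(B(x,\rho_k)).
\]
Since $x\in\supp\bM_{2\eps}$, we have $m_k\ge\bM_{2\eps}(B(x,r/2))>0$ for all $k$.

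Let $t\ge2\eps-\rho_{k+1}$ and $y\in B(x,\rho_{k+1})$. Then $t\ge\eps$, $t-s_k\ge2\eps-\rho_k$ and $B(y,s_k)\subset B(x,\rho_k)$. Therefore
\[
F_\eps(t,y)\ge\frac{g(s_k)}{m_k}\ge\frac{g(r)}{D^{k+2}m_k}.
\]
These pairs $(t,y)$ have mass $m_{k+1}$ under $\dd t\,Z_t(\dd y)$. Integrating the square over them gives
\[
\bN_\eps(B(x,r))\ge\frac{g(r)^2}{D^{2k+4}}\cdot\frac{m_{k+1}}{m_k^2}>0 .
\]
In terms of $a_k=D^{2k+6}\,m_k\,\bN_\eps(B(x,r))/g(r)^2$, this says that $a_{k+1}\le a_k^2$. If $a_0<1$, then $a_k\to0$, which is impossible because $\inf_km_k>0$. So $a_0\ge1$. As $m_0\le\bM(B(x,r))$, this proves the lemma.
\end{proof}

\section{Proof of the results.}\label{secproof}

Theorem~\ref{main} is a consequence of the following two statements.

\begin{thm}\label{local}
There is $\kappa_{d,\psi}\in(0,\infty)$, depending only on $d$ and $\psi$, such that for every $\mu\in M_f(\R^d)$, $\bbP_\mu$-a.s., $\Theta(\bM,y)=\kappa_{d,\psi}$ for $\bM$-almost all $y$.
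\end{thm}

\begin{thm}\label{abscont}
For every $\mu\in M_f(\R^d)$, $\bbP_\mu$-a.s., the measure $\bM$ is carried by $\bR$, and every Borel set $A$ with $\bM(A)=0$ satisfies $\cP_g(A\cap\bR)=0$.
\end{thm}

\subsection{Proof of Theorem \ref{local}.}

We work under $\P_0$ and cut the spine into the time windows $I_n=(t_{n+1},t_n]$, $n>n_0$. Let $(U_n)$ be independent uniform variables, independent of $(\xi,V)$. Choose a measurable map $\Psi$ such that $\Psi(\nu,U_n)$ has law $Q_\nu$ for each $\nu\in M_f(\R^d)$, and set
\[
\Lambda_n=\Psi(\nu_{I_n},U_n),\qquad \Lambda_{\ge N}=\sum_{n\ge N}\Lambda_n,\qquad \Lambda=\sum_{n>n_0}\Lambda_n .
\]
By the branching property, given $(\xi,V)$, any sum of distinct $\Lambda_n$ has law $Q_{\nu_I}$, where $I$ is the union of the corresponding windows.

Let $\zeta_n$ consist of $U_n$ and of the increments of $(\xi,V)$ within $I_n$. The $\zeta_n$ are independent. Put $\cG_N=\sigma(\zeta_n:n\ge N)$. The path of $(\xi,V)$ on $[0,t_N]$ is $\cG_N$-measurable, and hence so is $\Lambda_n$ for $n\ge N$.

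\begin{lem}\label{zeroone}
The variable $\Theta(\Lambda,0)$ is a.s.\ equal to a constant $\kappa_{d,\psi}\in[0,\infty]$. For every $\mu$, $\bbP_\mu$-a.s., $\Theta(\bM,y)=\kappa_{d,\psi}$ for $\bM$-almost all $y$.
\end{lem}

\begin{proof}
By Lemma~\ref{far}, $\Theta(\Lambda,0)=\Theta(\Lambda_{\ge N},0)$ a.s.\ for every $N$. Kolmogorov's zero-one law gives the first claim.

Fix $a>0$ and $x\in\R^d$, and choose $N$ with $t_N<a$. A measure with conditional law $Q_{\nu_{(0,a]}+\mu(x-\xi_a+\cdot)}$ is obtained by adding to $\Lambda_{\ge N}$ two conditionally independent measures, with laws $Q_{\nu_{(t_N,a]}}$ and $Q_{\mu(x-\xi_a+\cdot)}$. By Lemma~\ref{far}, its lower density at $0$ is a.s.\ $\kappa_{d,\psi}$. Proposition~\ref{Palm} then shows that $\bbE_\mu[Z_a(\{y:\Theta(\bM,y)\ne\kappa_{d,\psi}\})]=0$. Integrate over $a$.
\end{proof}

\begin{lem}\label{finite}
We have $\kappa_{d,\psi}<\infty$.
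\end{lem}

\begin{proof}
With positive probability, $V$ has no jump larger than $1$ on $[0,t_{n_0+1}]$. Let $\P'$ be $\P_0$ conditioned on this event. We still have $\Theta(\Lambda,0)=\kappa_{d,\psi}$, $\P'$-a.s. Under $\P'$ the construction above is unchanged, except that $V$ has Laplace exponent
\[
\Phi(v)=2\beta v+\int_{(0,1]}(1-e^{-vz})\,z\,\pi(\dd z)\ \le\ \min(Cv,\psi'(v)).
\]
So \eqref{spine} holds with $\Phi$ in place of $\psi'-\alpha$. From now on $n$ is large. Set
\[
\lambda_n=\psi(q_n),\qquad r_n=\frac{b\log n}{\sqrt{2^{d+1}p_n}} .
\]
By Lemma~\ref{records} on $[1,q_n]$, and since $c<1$ on $[0,1]$, we have $\Phi(v)\le e^{n^2}v^c=p_n(v/q_n)^c$ for all $v\in[0,q_n]$. Lemma~\ref{ubounds}(i) and \eqref{cb} then give
\begin{equation}\label{Wn}
\Phi(u_{\lambda_n,r_n}(x))\le p_n\big(1\wedge r_n/|x|\big)^{2+2b}\le W_n(x):=2^dp_n\big(1+|x|/r_n\big)^{-2-2b}.
\end{equation}

\emph{Step 1: the window $I_n$.} Given $\cG_{n+1}$, the spine on $I_n$ is a Brownian motion started from $\xi_{t_{n+1}}\ne0$. The radius $r_n$ was chosen so that $W_n$ is the potential of Lemma~\ref{sub} with $A=\log n$ and $r=r_n$. Thus \eqref{spine} and \eqref{Wn} yield
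\[
\E'\big[e^{-\lambda_n\Lambda_n(B_{r_n})}\,\big|\,\cG_{n+1}\big]\ge n^{-1}.
\]
The event $E_n=\{\lambda_n\Lambda_n(B_{r_n})\le2\log n\}$ belongs to $\cG_n$, and the last bound shows that $\P'(E_n\,|\,\cG_{n+1})\ge n^{-1}-n^{-2}$. Conditioning successively on $\cG_{N+1},\cG_{N+2},\dots$, we get
\[
\P'\Big(\bigcap_{n=N}^{N'}E_n^c\Big)\le\prod_{n=N}^{N'}\big(1-n^{-1}+n^{-2}\big)\longrightarrow0\qquad\text{as }N'\to\infty .
\]
So $\P'$-a.s.\ infinitely many $E_n$ occur.

\emph{Step 2: the other windows.} Put $Y_n=\lambda_n\sum_{m\ne n}\Lambda_m(B_{r_n})$. We use \eqref{spine} and \eqref{Wn} again, together with $\E_0[|\xi_s|^{-2-2b}]=Cs^{-1-b}$, which holds because $2+2b<d$. This gives
\begin{align*}
\E'[1-e^{-Y_n}]&\le\int_0^{t_{n+1}}\E_0[W_n(\xi_s)]\,\dd s+\int_{t_n}^\infty\E_0[W_n(\xi_s)]\,\dd s\\
&\le Cp_nt_{n+1}+Cp_nr_n^{2+2b}t_n^{-b}\ \le\ Cp_nt_{n+1}+C(\log n)^{2+2b}(p_nt_n)^{-b}.
\end{align*}
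This is summable by Lemma~\ref{records}. Hence $Y_n\to0$, $\P'$-a.s.

\emph{Step 3: conclusion.} By the first two steps, $\P'$-a.s., $\Lambda(B_{r_n})\le3(\log n)/\lambda_n$ for infinitely many $n$. Since $n^2\le\log p_n\le Cn^2$, we have $L(r_n)\sim2\log n$, and so $(L(r_n)/r_n)^2\le Cp_n$. Since $\varphi^{-1}(p_n)=\lambda_n$, Lemma~\ref{gaugelem}(i) gives $(\log n)/\lambda_n\le Cg(r_n)$. Therefore $\Theta(\Lambda,0)<\infty$, $\P'$-a.s.
\end{proof}

It remains to see that $\kappa_{d,\psi}>0$. Take any $\mu\ne0$. By Lemma~\ref{moment}, a.s., $F_\eps(t,y)<\infty$ for $\dd t\,Z_t(\dd y)$-almost all $(t,y)$ with $t\ge\eps$. For such pairs the doubling bound gives $\Theta(\bM,y)\ge1/(DF_\eps(t,y))>0$. Since $\bbE_\mu\langle\bM_\eps\rangle>0$, Lemma~\ref{zeroone} forces $\kappa_{d,\psi}>0$. Theorem~\ref{local} is proved. \qed

\subsection{Proof of Theorem \ref{abscont}.}

If an open set $O$ meets $\supp Z_t$ for some $t\ge\eps$, then by right-continuity $Z_s(O)>0$ for all $s>t$ close to $t$, and so $\bM_\eps(O)>0$. Conversely, the closure of $\bigcup_{t\ge\eps}\supp Z_t$ carries $\bM_\eps$. This closure is therefore $\supp\bM_\eps$, and
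\begin{equation}\label{range}
\bR=\bigcup_{k\ge1}\supp\bM_{2^{-k}}.
\end{equation}
In particular, $\bR$ is a Borel set that carries $\bM$.

By Lemma~\ref{moment}, a.s.\ the measures $\bN_\eps$ are finite for all $\eps=2^{-k}\le r_*$. Fix such an $\eps$, and let $x\in\supp\bM_{2\eps}$. Lemma~\ref{DG} gives $g(r)\le D^3(\bM+\bN_\eps)(B(x,r))$ for all $r\in\cD_\eps$. By the doubling bound, $\Theta(\bM+\bN_\eps,x)\ge D^{-4}$. Lemma~\ref{density}(i) now shows that, for every Borel set $A$,
\[
\cP_g(A\cap\supp\bM_{2\eps})\le D^4\big(\bM(A)+\bN_\eps(A)\big).
\]
The right side vanishes when $\bM(A)=0$. We conclude by \eqref{range}. \qed

\subsection{Proof of Theorem \ref{main}.}

We work on the almost sure event where the conclusions of Theorems~\ref{local} and~\ref{abscont} hold. Consider the Borel set
\[
S=\{x\in\bR:\Theta(\bM,x)=\kappa_{d,\psi}\}.
\]
It carries $\bM$, so $\cP_g(\bR\setminus S)=0$ by Theorem~\ref{abscont}. For every Borel set $A$, the two parts of Lemma~\ref{density}, applied to $A\cap S$, give
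\[
\bM(A)=\bM(A\cap S)=\kappa_{d,\psi}\,\cP_g(A\cap S)=\kappa_{d,\psi}\,\cP_g(A\cap\bR).
\]
This proves Theorem~\ref{main}. \qed

\end{document}
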